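\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Marshall sign and the spectral weight of a doped hole: exact bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase string created by a hole in an antiferromagnet has been argued to
destroy the spectral weight $Z$. By combining the Marshall sign with
spin-rotation symmetry, we prove that $Z=0$ at the threshold of the $t$-$J$
chain for every $J/t$. In two and more dimensions we prove that the phase
string costs a finite energy, so that its decay on averaging does not
determine $Z$. We also prove that in these dimensions the $\sigma t$-$J$
model, which has no phase string and is usually regarded as having an ordinary
quasiparticle, has $Z=0$ with respect to the undoped singlet ground state.
\end{abstract}
\maketitle

The ground state $\psi_0$ of the Heisenberg antiferromagnet on a bipartite
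lattice with equal sublattices is a singlet. Its amplitudes are positive once
the Marshall sign $(-1)^{N_A^\downarrow}$ is factored out, where
$N_A^\downarrow$ counts the down spins on one sublattice~\cite{marshall}. Weng,
Sheng and Chen (WSC)~\cite{WSC} followed this sign in the $t$-$J$ model
\begin{equation}
H=J\sum_{\langle ij\rangle}\Big({\bf S}_i\cdot{\bf S}_j-\frac{n_in_j}{4}\Big)
-t\sum_{\langle ij\rangle\sigma}\big(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.}\big),
\end{equation}
with double occupancy excluded. They found that a moving hole collects a string
of phases which spin flips cannot undo, and argued that this forces the
spectral weight $Z$ to vanish.

The sign structure is exact~\cite{SCW,WWZ}, but the status of $Z=0$ is less
clear. In one dimension (1D), the solvable points $J\to0$ and $J=2t$, conformal
field theory and numerical work indicate $Z\sim L^{-1/2}$ for a chain of length
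$L$~\cite{SP,BAM1,Zhu16}. We know of no proof that $Z$ vanishes at general
$J/t$. In two dimensions (2D) the argument of WSC was developed further in
Ref.~\cite{SCW}, whereas quantum Monte Carlo gives a finite $Z$~\cite{QMC}.
Much of the later evidence comes from comparison with the $\sigma t$-$J$ model
$H^+$~\cite{Zhu13}, in which down spins hop with the opposite sign and the
string is absent. Finite clusters of that model have been interpreted as
showing a Landau quasiparticle~\cite{sigma}.

In this paper we prove four statements about one hole, each for all $t,J>0$.
The bare-hole states $\phi_{x\sigma}=\sqrt2\,c_{x\sigma}\psi_0$ are
orthonormal, and the spectral weight of a one-hole state $\Psi$ is
\begin{equation}
Z(\Psi)=\sum_{x,\sigma}|\langle\phi_{x\sigma}|\Psi\rangle|^2 .
\end{equation}
Let $E$ and $E^+$ be the lowest one-hole energies of $H$ and $H^+$. The linear
size $L\ge4$ is even, and $C,c$ denote positive constants that depend at most
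on $t/J$ and the dimension $d$.

(i) Take an open chain with arbitrary positive bond-dependent couplings and an
arbitrary potential for the hole. Its lowest state with $S^z=\frac12$ obeys
\begin{equation}\label{open}
Z\le\sum_x\rho_x\,\langle\psi_0|(2\ell_x+1)^{-2}|\psi_0\rangle .
\end{equation}
Here $\rho_x$ is the hole density, and $\ell_x$ is the total spin on that side
of $x$ which has an even number of sites. If $J$ is uniform, the expectation
value is at most $C/\ln(1+d_x)$, with $d_x=\min(x,L+1-x)$ and an absolute
constant $C$.

(ii) On the uniform ring, every normalized $\Psi$ with
$\langle H\rangle\le E+\varepsilon$ obeys
\begin{equation}\label{ring}
Z(\Psi)\le C(\ln\ln\Gamma)^{-1/6},\qquad \Gamma=\min(L,J/\varepsilon)\ge3 .
\end{equation}
One may take for $\Psi$ the normalized projection of $c_{k\sigma}\psi_0$ onto
the energies in $[E,E+\varepsilon]$. Hence (\ref{ring}) bounds the entire
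spectral weight in that interval, and the infinite chain has no pole at $E$ for
any momentum $k$.

(iii) On the periodic hypercubic lattice with $d\ge2$, for all $L$,
\begin{equation}\label{cost}
E-E^+\ge c_d\,\frac{\min(t,J)^8}{(t+J)^7},
\end{equation}
where $c_d>0$ depends only on $d$.

(iv) On the same lattices, $Z(\Psi_L)\to0$ as $L\to\infty$ for all normalized
states with $\langle H^+\rangle-E^+\to0$, including the ground states of the
$\sigma t$-$J$ model.

The proofs use established results on the undoped magnet, which are stated
where they enter. For $d=2$, statement (iv) relies on the recent
computer-assisted proof of N\'eel order~\cite{Chadha}.

We first fix the basis. Let $|s\rangle$ be a half-filled spin configuration,
with the fermion operators in a fixed order. The state with a hole at $x$ is
taken as $(-1)^xc_{xs_x}|s\rangle$ times the Marshall sign of the remaining
spins. Then
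\begin{equation}\label{basis}
H=-J\sum_{\langle ij\rangle}P_{ij}-t\sum_{\langle ij\rangle}\sigma X_{ij},\qquad
H^+=-J\sum_{\langle ij\rangle}P_{ij}-t\sum_{\langle ij\rangle}X_{ij}.
\end{equation}
The singlet projector $P_{ij}$ has entries $0$ and $\frac12$. The operator
$X_{ij}$ exchanges the hole with a spin, and $\sigma=\pm1$ is the value of that
spin. The product of these factors along a path is the phase string, in the
real form of Ref.~\cite{SCW}. Write $|\Psi|$ for the vector of absolute
amplitudes. Its $H^+$ energy is at most the $H$ energy of $\Psi$, so
$E\ge E^+$. After a choice of overall sign, $\phi_x\equiv\phi_{x\downarrow}$
has nonnegative amplitudes.

Our main tool is a quantitative form of this diamagnetic inequality. It says
that a state with energy close to $E^+$ must follow the phase string near the
hole. Fix a box $W$ that contains the origin and fits in the periodic lattice.
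Label basis states by $(x,a,b)$, where $a$ lists the spins in the window $x+W$
and $b$ lists the others. A \emph{move} is an off-diagonal step of one $P_{ij}$
or $X_{ij}$. Put $\kappa=\min(t,J/2)$ and $B=2d(t+J|W|)$.

\emph{Lemma.} Suppose that $p$ moves inside the window turn $a$ into $a'$,
return the hole to $x$, and carry the total sign $s$. Let $\|\Psi\|\le1$ and
$\langle\Psi|H-E^+|\Psi\rangle\le\epsilon\le B$. Then for $0<\delta\le1/B$,
\begin{align}\label{lemma}
D(a,a')&\equiv\sum_{x,b}\Big[|\Psi(x,a,b)\Psi(x,a',b)|
-s\,{\rm Re}\,\Psi^*(x,a,b)\Psi(x,a',b)\Big]\nonumber\\
&\le\frac{p!\,\delta\epsilon}{(\kappa\delta)^p}+6\sqrt{\delta B}.
\end{align}

To prove this, note that $H^+\ge E^+$ and $e^{-y}\ge1-y$ give
\begin{equation}\label{start}
\big\langle|\Psi|,e^{-\delta(H^+-E^+)}|\Psi|\big\rangle
-\big\langle\Psi,e^{-\delta(H-E^+)}\Psi\big\rangle\le\delta\epsilon .
\end{equation}
Expand $e^{-\delta H^+}$ and $e^{-\delta H}$ in the terms of (\ref{basis}).
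Every path then contributes a nonnegative amount to the left side. Keep only
the paths that start from some $(x,a,b)$, make the $p$ given moves in order,
and otherwise act on bonds disjoint from $x+W$. Let $K$ be $J\sum P_{ij}$ over
those bonds, with $x$ the position of the hole, and put $G=-K-E^+$. The outer
factors can be interleaved freely with the $p$ moves, and
\[
\sum_n\frac{\delta^{n+p}}{(n+p)!}\binom{n+p}{p}K^n=\frac{\delta^p}{p!}\,e^{\delta K}.
\]
With $f=\Psi(\cdot,a,\cdot)$ and $f'=\Psi(\cdot,a',\cdot)$ we obtain
\begin{equation}\label{kept}
\frac{(\kappa\delta)^p}{p!}\Big[\big\langle|f|,e^{-\delta G}|f'|\big\rangle
-s\,{\rm Re}\big\langle f,e^{-\delta G}f'\big\rangle\Big]\le\delta\epsilon .
\end{equation}
Both $H+K$ and $H^++K$ have norm at most $B$. Thus $G\ge-B$, and
$\langle G\rangle\le2B$ in both $\Psi$ and $|\Psi|$. For $y\ge-B$ one has
$(e^{-\delta y}-1)^2\le\delta(y+5B)$. Hence $e^{-\delta G}-1$ maps each of
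these two vectors to one of norm at most $\sqrt{7\delta B}$. As $G$ does not
act on $a$, replacing $e^{-\delta G}$ by $1$ changes the bracket in
(\ref{kept}) by at most $2\sqrt{7\delta B}$. This proves (\ref{lemma}), with no
dependence on $L$.

\medskip
{\it One-dimensional case.}\hspace{0.4in}
On an open chain let $V=\pm1$ be the parity of the number of down spins to the
left of the hole. Then $VHV=H^+$. This is the transformation of WSC, which
restores the Marshall sign of the chain with the hole squeezed
out~\cite{OS,Zhu16}. By the Perron--Frobenius theorem the lowest state with
$S^z=\frac12$ is unique and can be written $\Psi=V|\Psi|$. It has a definite
total spin, which must be $\frac12$ unless $Z=0$. Let $\Pi$ project onto total
spin $\frac12$. Since $\Pi$ preserves the position of the hole,
\begin{equation}\label{key}
|\langle\phi_x|\Psi\rangle|\le\big\langle\phi_x,|\Psi|\big\rangle
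=\langle V\phi_x|\Psi\rangle\le\sqrt{\rho_x}\,\|\Pi V\phi_x\| .
\end{equation}
Thus the bare hole can be given the correct signs only by rotating part of the
chain through $\pi$, and this moves weight out of the spin-$\frac12$ sector.

The last norm can be found exactly. Decompose the two sides of $x$ into
multiplets. A multiplet of integer spin $\ell$ on the even side and one of spin
$\ell\pm\frac12$ on the odd side contain exactly one doublet. Up to a constant
sign, $V$ acts on $\phi_x$ as $(-1)^M$, where $M$ is the $S^z$ of the even
side, so it preserves each such pair of multiplets. The mean of $(-1)^M$ is the
same in both members of the doublet. In their equal mixture $M$ is uniform on
$-\ell,\dots,\ell$, so this mean is $\pm1/(2\ell+1)$. By rotation invariance,
$\ell_x$ has the same distribution in $\phi_x$ as in $\psi_0$. Therefore
$\|\Pi V\phi_x\|^2=\langle\psi_0|(2\ell_x+1)^{-2}|\psi_0\rangle$, and
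(\ref{open}) follows.

For uniform $J$ we estimate this quantity in the loop representation of
Aizenman and Nachtergaele~\cite{AN}, which applies to both the open chain and
the ring. Obtain $\psi_0$ by applying $e^{\beta J\sum P_{ij}}$, with
$\beta\to\infty$, to the product of singlets on the bonds
$(1,2),(3,4),\dots$. In the expansion, each factor $2P_{ij}$ is a bar that
joins two world lines by two U-turns. This defines a probability measure on
nonintersecting loops in space and time, with weights
$(J/2)^{\rm bars}\,2^{\rm loops}$. For matrices $u_j\in SU(2)$,
\begin{equation}\label{loops}
\langle\psi_0|\bigotimes_ju_j|\psi_0\rangle
={\mathbb E}\prod_{\rm loops}\tfrac12\,{\rm tr}
\big(u_{j_1}u_{j_2}^{-1}u_{j_3}u_{j_4}^{-1}\cdots\big).
\end{equation}
Here $j_1,j_2,\dots$ are the sites at which the loop successively crosses time
zero, and the exponent records the direction of crossing. The limit
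$\beta\to\infty$ is understood.

Color the columns between world lines alternately black and white. A bar either
cuts a black column or bridges two of them. Euler's formula gives
$2^{\rm loops}\propto4^{\rm black\ clusters}\,2^{{\rm bridges}-{\rm cuts}}$.
This also holds for the ring, because the capped cylinder is planar. The loops
are thus the cluster boundaries of the quantum random-cluster model with $q=4$
and with bridge and cut rates in the critical ratio $4$. Duminil-Copin, Li and
Manolescu proved that this model has no infinite cluster, even with wired
boundary conditions, and has the strong Russo--Seymour--Welsh
property~\cite{DLM}. We use the latter in its annulus form. Given any
configuration outside a large annulus of fixed aspect ratio, the annulus
contains a circuit of each color with probability at least $c$. A loop then
lies between the two circuits.

Let $\nu(x,r)$ count the loops that wind around the point $(x,0)$, do not pass
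through it, and stay within distance $r$ of it. Conditioning successively on a
geometric sequence of disjoint annuli gives~\cite{rate}
\begin{equation}\label{nu}
{\mathbb P}\big[\nu(x,r)<c\ln r\big]\le Cr^{-c},
\end{equation}
whenever the interval of radius $r$ about $x$ fits in the chain.

Now rotate the even side of $x$ through an angle $2\theta$. Equation
(\ref{loops}) becomes
\[
\Big\langle\frac{\sin(2\ell_x+1)\theta}{(2\ell_x+1)\sin\theta}\Big\rangle
={\mathbb E}\cos^{\nu_x}\theta ,
\]
where $\nu_x$ counts the loops that surround the midpoint of the bond between
$x$ and the even side. Each of these loops has net crossing number $\pm1$
through that side. The total is zero, so $\nu_x$ is even. Multiplying by
$\frac12\sin\theta$ and integrating over $[0,\pi]$ gives
\begin{equation}
\big\langle(2\ell_x+1)^{-2}\big\rangle={\mathbb E}\,\frac1{\nu_x+1}.
\end{equation}
Since $\nu_x\ge\nu(x,r)$, Eq.~(\ref{nu}) completes the proof of (i).

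This bound says nothing about a hole trapped at an end of the chain. The ring
has no such exception, but there $V$ is not globally defined and the
Perron--Frobenius argument is unavailable. The lemma takes its place. To apply
it, we first show by a twist of the Lieb--Schultz--Mattis type~\cite{LSM} that
\begin{equation}\label{twist}
E-E^+\le CJ/L .
\end{equation}
Take a nonnegative ground state of $H^+$ with $N_\downarrow$ down spins, and
multiply it by $e^{i\Theta}$, where
\[
\Theta=kx+\frac\pi L\sum_{j:\,s_j=\downarrow}\big[(j-x)\bmod L\big]
\]
and $k$ is a multiple of $2\pi/L$ nearest to $\pi N_\downarrow/L$. A spin
exchange changes $\Theta$ by $\pm\pi/L$. A hop to the right changes it by
$k-\pi N_\downarrow/L$, plus $\pi-\pi/L$ if the displaced spin is down. Every
sign in $H$ is therefore compensated up to an angle of at most $2\pi/L$. The
excess energy is at most $2\pi^2(JL+2t)/L^2$, which gives (\ref{twist}).

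Let $\Psi$ be as in (ii), with $\Gamma$ large, since otherwise (\ref{ring}) is
trivial. Only its two components with total spin $\frac12$ and
$S^z=\pm\frac12$ contribute to $Z$, and they can be treated alike. So assume
that $\Psi=\Pi\Psi$, $S^z=\frac12$, $\|\Psi\|\le1$, and
$\langle H-E^+\rangle\le CJ/\Gamma$.

Take $W=[-r,r]$, and from now on let $V(a)$ count only the down spins in the
left half of the window. Any two configurations $a,a'$ of equal magnetization
are connected by $p\le r^2+2r$ moves: bring the hole to the left edge, reorder
the $2r$ spins, and bring it back. The sign of this path is $V(a)V(a')$. For
each $(x,b)$, choose $a_*$ to maximize $|\Psi(x,a,b)|$, and let $Y(x,b)$ be the
phase factor of $V(a_*)\Psi(x,a_*,b)$. There are at most $16^r$ pairs $(a,a')$
of equal magnetization. Summing over them and using (\ref{lemma}) with
$\delta B=2^{-10r}$, we find
\begin{equation}\label{local}
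\big\|\Psi-YV|\Psi|\big\|^2\le2\sum_{a,a'}D(a,a')
\le\frac{e^{Cr^3}}\Gamma+12\cdot2^{-r}.
\end{equation}
Choose $r=\lfloor c(\ln\Gamma)^{1/3}\rfloor$ with $c$ small, so that the right
side is at most $C2^{-r}$.

The weight $\sqrt Z$ is the overlap of $\Psi$ with some unit vector
$\sum_x\alpha_x\phi_x$. It is thus at most the overlap of $|\Psi|$ with
$\sum_x|\alpha_x|\phi_x$. As in (\ref{key}), it follows that
\begin{equation}\label{key2}
\sqrt Z\le\max_x\|\Pi YV\phi_x\|+C2^{-r/2}.
\end{equation}
The unitary $Y$ is unknown, but it acts only outside the window. Insert
$\Pi=2\int dg\,({\rm tr}\,g)R(g)$, where $R(g)$ is the global spin rotation and
$dg$ is the normalized Haar measure on $SU(2)$. This gives
\begin{equation}\label{haar}
\|\Pi YV\phi_x\|^2\le8\int dg\,|\langle\psi_0|UO|\psi_0\rangle| .
\end{equation}
Here $U$ rotates the left half of the window by $g_1=\tau^zg\tau^z$ and the
right half by $g_2=g$, with $\tau^\alpha$ the Pauli matrices. The operator $O$
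has norm at most $1$ and acts only on the site $x$ and outside the window. Put
$v=\frac12{\rm tr}(g_1g_2^{-1})$. We claim that for every such $O$,
\begin{equation}\label{dist}
|\langle\psi_0|UO|\psi_0\rangle|\le C(1-v^2)^{-1/4}(\ln r)^{-1/6}.
\end{equation}

To prove (\ref{dist}), let $w_j$ equal $1$ for $|j-x|\le r/2$ and fall linearly
to $0$ at $|j-x|=r$. Let ${\cal M}=\sum_{j\ne x}w_j\,{\bf e}\cdot{\bf S}_j$,
with ${\bf e}$ a unit vector perpendicular to the axis of $g_1g_2^{-1}$. The
infrared bound of Kennedy, Lieb and Shastry~\cite{KLS} states that the
structure factor of $\psi_0$ obeys $S(k)\le C|\tan(k/2)|$. By the
Cauchy--Schwarz inequality, the modes with $|k|\le\pi/2$ contribute at most
$C\|w\|_2\|\nabla w\|_2\le C$ to the variance of
$\sum_jw_j\,{\bf e}\cdot{\bf S}_j$. For the other modes
$|\sum_jw_je^{ikj}|\le\sqrt2$, and $S(k)$ has mean $\frac14$ over all $k$.
Omitting the site $x$ changes the norm by at most $\frac12$, so
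$\|{\cal M}\psi_0\|\le C$.

The operator $e^{-\lambda^2{\cal M}^2/2}$ therefore changes $\psi_0$ by at most
$C\lambda$ in norm. Both it and $U$ commute with $O$, whence
\begin{equation}\label{filter}
|\langle\psi_0|UO|\psi_0\rangle|\le C\lambda+
\Big[{\mathbb E}_\xi\langle\psi_0|U^\dagger e^{i\xi{\cal M}}U|\psi_0\rangle\Big]^{1/2},
\end{equation}
where $\xi$ is a centered Gaussian of variance $2\lambda^2$. The operator
$U^\dagger e^{i\xi{\cal M}}U$ is a product of $SU(2)$ matrices. Within distance
$r/2$ of $x$ they equal a fixed $u_-$ on the left and a fixed $u_+$ on the
right. By the choice of ${\bf e}$,
\begin{equation}\label{factor}
\tfrac12{\rm tr}(u_-u_+^{-1})=1-2(1-v^2)\sin^2(\xi/2).
\end{equation}
Consider in (\ref{loops}) a loop counted by $\nu(x,r/2)$. Each consecutive pair
of its factors is $1$ or $(u_-u_+^{-1})^{\pm1}$, and the total power is the
winding number $\pm1$. Such a loop thus contributes (\ref{factor}). Every other
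loop contributes at most $1$ in modulus. For $|\xi|\le1$, the factor
(\ref{factor}) lies between $0$ and $e^{-c(1-v^2)\xi^2}$, and $|\xi|>1$ has
probability at most $2\lambda^2$. By (\ref{nu}), the bracket in (\ref{filter})
is at most
\[
\frac{C}{\lambda\sqrt{(1-v^2)\ln r}}+2\lambda^2+Cr^{-c}.
\]
Taking $\lambda=(\ln r)^{-1/6}$ proves (\ref{dist}).

Under the Haar measure, $v=|g_{11}|^2-|g_{12}|^2$ is uniform on $[-1,1]$, so
the right side of (\ref{dist}) is integrable. Equations (\ref{key2}) and
(\ref{haar}) then give $Z\le C(\ln r)^{-1/6}$, which is (ii).

\medskip
{\it Two-dimensional case.}\hspace{0.4in}
The following arguments hold for every $d\ge2$. The new feature is that a
closed sequence of local moves can carry a negative sign. Let $W$ be a
plaquette with the hole at one corner, and suppose that its three spins are not
all equal. Exchange spins until a down spin is next to the hole, and hop over
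it. Exchange spins until an up spin occupies the original site of the hole, and
hop back. Then restore the original arrangement. Each rearrangement takes at
most two exchanges, so $p\le8$, $a'=a$ and $s=-1$. In this case $D(a,a)$ is
twice the probability of $a$.

Averaged over global rotations, the projector onto three equal spins is half
the projector onto spin $\frac32$. Some ground state of $H$ therefore gives the
six other configurations a total probability of at least $\frac12$. If
$E-E^+>B$, then (\ref{cost}) already holds. Otherwise the lemma gives
\[
1\le6\,\frac{8!\,\delta\,(E-E^+)}{(\kappa\delta)^8}+36\sqrt{\delta B}.
\]
The choice $\delta B=72^{-2}$ yields $E-E^+\ge\kappa^8\delta^7/(12\cdot8!)$,
which proves (iii).

The mechanism behind (iv) is that a single hole of $H^+$ restricts the
direction of the N\'eel vector, which is isotropic in $\psi_0$. A preference of
this model for order in the $xy$ plane has been noted at finite
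doping~\cite{plane}. Our proof starts from a second basis in which $H^+$ has no
signs. Rotate every spin of the Marshall basis through $\pi/2$ about the $x$
axis. The operators $X_{ij}$ are unchanged, and $P_{ij}$ becomes the projector
onto $(|\!\uparrow\uparrow\rangle+|\!\downarrow\downarrow\rangle)/\sqrt2$. Its
entries are again $0$ and $\frac12$. The lemma and its proof thus hold in this
basis, with $H$ replaced by $H^+$ and $s=1$.

In the rotated basis, an exchange move flips two parallel neighbors. In terms
of the staggered variables $(-1)^j\tau_j^z$, it swaps two unequal values, while
a hop reverses the value of the displaced spin. Take $W=[-R,R]^d$, which stays
connected when one site is removed. Exchanges connect all arrangements with a
given number of positive staggered variables. A hop, a rearrangement and a hop
back can change this number by two. Hence any two window configurations with
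the same parity of the number of down spins are connected by moves.

In terms of the physical spins, define the N\'eel vector around the hole by
\[
{\bf m}_R=\frac2{|W|}\sum_{j\in x+W,\ j\ne x}(-1)^j{\bf S}_j,\qquad
q_R=\tfrac12\big(m_R^xm_R^z+m_R^zm_R^x\big).
\]
Fix $\gamma>0$ and a smooth function $\zeta(q)$ that rises from $0$ for
$q\le0$ to $\pi/2$ for $q\ge\gamma$. Put $F_R^\pm=\sin\zeta(\pm q_R)$. We need
two properties of these filters, for vectors with $\|\Phi\|\le1$.

First, for each $R$ and $\eta>0$ there is an $\epsilon_R>0$, independent of
$L$, such that
\begin{equation}\label{half}
\langle\Phi|H^+-E^+|\Phi\rangle\le\epsilon_R\quad\Longrightarrow\quad
\|F_R^\pm\Phi\|^2\le\tfrac12\|\Phi\|^2+\eta .
\end{equation}
Indeed, in the rotated basis $m_R^x$ is real, $m_R^z$ is imaginary, and each
flips one spin. So $q_R$ is imaginary and preserves parity. The same holds for
$A=(F_R^+)^2-(F_R^-)^2$, which is an odd function of $q_R$. The expectation of
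$A$ involves only the imaginary parts of $\Phi^*(x,a,b)\Phi(x,a',b)$. From
$\sin^2\alpha\le2(1-\cos\alpha)$ and the Cauchy--Schwarz inequality,
$|\langle A\rangle|\le\sum_{a,a'}\sqrt{2D(a,a')}$, where the sum runs over
pairs of equal parity. By (\ref{lemma}) this is as small as we wish, if we
choose first $\delta$ and then $\epsilon_R$ small. Together with
$(F_R^+)^2+(F_R^-)^2\le1$, this gives (\ref{half}).

Second, a large filter costs little energy:
\begin{equation}\label{ims}
\langle F_R^\pm\Phi|H^+-E^+|F_R^\pm\Phi\rangle
\le\langle\Phi|H^+-E^+|\Phi\rangle+C_\gamma/R ,
\end{equation}
with $C_\gamma$ independent of $R$ and $L$. To see this, write $F=F_R^\pm$,
$\bar F=\cos\zeta(\pm q_R)$ and $\hat H=H^+-E^+\ge0$. The standard IMS
localization identity reads
\[
F\hat HF+\bar F\hat H\bar F
=\hat H-\tfrac12[F,[F,\hat H]]-\tfrac12[\bar F,[\bar F,\hat H]].
\]
Since $\|q_R\|\le1$, both $F$ and $\bar F$ are Fourier integrals of
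$e^{iyq_R}$ with rapidly decaying weights. The double commutators are therefore
bounded by a constant times $\|[q_R,[q_R,H^+]]\|$. A hop shifts the window by
one site and moves one spin, which changes $q_R$ by $O(1/R)$ in norm. Each of
the $O(|W|)$ bonds touching the window has
$\|[q_R,[q_R,P_{ij}]]\|=O(|W|^{-2})$, and the other bonds commute with $q_R$.
This proves (\ref{ims}).

We now apply $N$ filters in turn. Given $R_1$, choose $R_1<R_2<\dots<R_N$
successively so that $NC_\gamma/R_{k+1}\le\epsilon_{R_k}/2$. Put
$T_\pm=F^\pm_{R_1}\cdots F^\pm_{R_N}$, and let $\Psi_L$ be as in (iv). For
large $L$, Eq.~(\ref{ims}) shows that the hypothesis of (\ref{half}) holds at
every step. Therefore
\begin{equation}\label{small}
\|T_\pm\Psi_L\|^2\le2^{-N}+2\eta .
\end{equation}

In contrast, the bare hole is almost unchanged by $T_+^\dagger+T_-^\dagger$.
The filters preserve the position of the hole and do not act on its site. For
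any unit vector $\chi$ in the span of the $\phi_{x\sigma}$, translation
invariance thus gives
\begin{equation}\label{bare}
\|(1-T_+^\dagger-T_-^\dagger)\chi\|^2
\le2\|(1-T_+^\dagger-T_-^\dagger)\psi_0\|^2 ,
\end{equation}
where on the right the windows are centered at the origin. Pass to a
subsequence along which $Z(\Psi_L)$ tends to its upper limit and $\psi_0$
converges locally to a state of the infinite lattice. This state is invariant
under translations and spin rotations. The operators ${\bf m}_R$ are bounded
and asymptotically commute with local operators. By the mean ergodic theorem
they converge strongly, in the Hilbert space of the limit state, to a vector
${\bf m}$ with commuting components and an isotropic distribution. Let
$L\to\infty$ and then $R_1\to\infty$. The limit of the right side of
(\ref{bare}) is then at most $2\,{\mathbb P}(|m^xm^z|<\gamma)$. Combining this
with (\ref{small}) gives
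\[
\limsup_{L\to\infty}\sqrt{Z(\Psi_L)}\le2\big(2^{-N}+2\eta\big)^{1/2}
+\big[2\,{\mathbb P}(|m^xm^z|<\gamma)\big]^{1/2}.
\]
The parameters $N$, $\eta$ and $\gamma$ are arbitrary. By isotropy we conclude
that $\limsup Z\le2\,{\mathbb P}({\bf m}=0)$.

It remains to show that this probability vanishes. We use two known facts. The
first is N\'eel order,
\[
\liminf_{L\to\infty}L^{-2d}\Big\langle\Big(\sum_j(-1)^jS^z_j\Big)^2\Big\rangle>0,
\]
proved in Ref.~\cite{KLS} for $d\ge3$ and in Ref.~\cite{Chadha} for $d=2$. The
staggered average over the lattice is an average of translates of the staggered
average over a box, so ${\bf m}$ is not identically zero. The second is the
Lee--Yang theorem of Suzuki and Fisher, in the form valid for Gibbs
states~\cite{LY}. For any set of sites $Q$, the expectation of
$\exp[h\sum_{j\in Q}(-1)^jS_j^z]$ has no zeros with ${\rm Re}\,h\ne0$. By
Hurwitz's theorem, this property passes to zero temperature, to infinite
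volume, and to the function $\varphi(h)={\mathbb E}\,e^{hm^z}$.

Isotropy gives
\[
\varphi(iy)={\mathbb E}\,\frac{\sin(y|{\bf m}|)}{y|{\bf m}|}
\longrightarrow{\mathbb P}({\bf m}=0)\qquad(y\to\pm\infty).
\]
If the limit were positive, $\varphi$ would have only finitely many zeros.
Being even, entire and of exponential type, it would be a polynomial. Being
bounded on the imaginary axis, it would be constant. This contradicts N\'eel
order, and (iv) is proved.

Finally, we return to the path expansion of the propagator used by WSC.
Replacing each of its terms by the modulus gives the same expansion for $H^+$
in the sector $S^z=\frac12$. The lowest energy in that sector is
$E^+$~\cite{sector}, and the corresponding state has strictly positive
amplitudes. At negative energies the expansion thus converges absolutely only
below $E^+$. In 1D this range reaches the threshold as $L\to\infty$, by
(\ref{twist}). For $d\ge2$ it ends a finite distance below the threshold, by
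(\ref{cost}). Equivalently, the averaged phase string decays in imaginary time
at a rate of at least $E-E^+$, whatever the value of $Z$. Its decay alone
therefore cannot establish $Z=0$.

In conclusion, the vanishing of $Z$ proposed by WSC holds in the $t$-$J$ chain
at every coupling, because a bare hole cannot acquire the signs required by the
phase string and remain a spin doublet. Our rates are much slower than the
expected $L^{-1/2}$, which we have not proved. In higher dimensions the string
raises the energy by a finite amount, and switching it off does not restore the
spectral weight. This last result refers to the singlet ground state, the usual
reference state in finite-size calculations. It does not exclude a pole of the
$\sigma t$-$J$ model over a background already ordered in the $xy$ plane.
Whether $Z$ vanishes in the two-dimensional $t$-$J$ model itself is not decided
here.

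\begin{thebibliography}{99}
\bibitem{rate} The absence of an infinite cluster of either color already
implies that $\nu(x,r)\to\infty$ in probability, uniformly in the system size.
This suffices for the bounds in (i) and (ii) to tend to zero. The
Russo--Seymour--Welsh property is needed only for the rates.
\bibitem{sector} In the rotated basis $H^+$ has a nonnegative ground state.
Pick a configuration in its support and pair up equal spins, which leaves one
spin over. Put each pair in the state
$|\!\uparrow\uparrow\rangle+|\!\downarrow\downarrow\rangle$, whose physical
$S^z$ is zero. The resulting vector overlaps the ground state and has only
components with $S^z=\pm\frac12$. These two sectors are related by spin
reversal in (\ref{basis}).
\end{thebibliography}

\end{document}
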